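# Jump activity under rounding: the boundary of testability and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semimartingale with a Brownian component is observed at $n$ regularly spaced times, after rounding to a grid whose tick size stays fixed. We show that these data separate jumps of infinite variation from jumps of finite activity, whereas no test has power above its level against jumps of finite variation. When the index of jump activity $\beta$ exceeds one, we estimate it at the rate $n^{(\beta-1)/(4(3-\beta))}$ and prove that this rate is optimal, both up to logarithmic factors.

## 1. Introduction

Models of asset prices treat jumps either as isolated events or as a constant flow of small moves. Aït-Sahalia and Jacod (2011) built tests between these two descriptions. A related literature estimates the index of jump activity $\beta$, beginning with Aït-Sahalia and Jacod (2009). For exactly observed prices with a Brownian component, the optimal rate is $n^{\beta/4}$ up to logarithms; see Reiß (2013), Bull (2016), Mies (2020) and Bayraktar and Clément (2025). Jacod and Todorov (2018) allow for noise that can be averaged out.

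Rounding to a fixed tick cannot be averaged out. Volatility estimators then measure local times at the rounding levels [Jacod (1996), Li and Mykland (2007)]. The positive results of Delattre and Jacod (1997) and Rosenbaum (2009) require a vanishing tick, and the hitting-time estimator of $\beta$ in Rosenbaum and Tankov (2011) uses shrinking barriers and exact overshoots. Aït-Sahalia and Jacod (2011, Section 3.5) observed that their statistics become meaningless under pure rounding. They concluded that finite and infinite activity cannot be told apart, even from the entire rounded path.

We determine how far this conclusion holds.

1. Against jumps of **finite variation** it holds in a strong form: no test has asymptotic power above its level.
2. Against jumps of **infinite variation** it fails: a simple count gives a test with asymptotic level zero and power one. This covers the Cauchy jumps simulated in that paper, and the indices above one that it cites as empirical estimates.
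3. For $1<\beta<2$ the index itself can be estimated. Up to logarithms, the optimal rate is $n^{\vartheta(\beta)}$, where
$$\vartheta(\beta)=\frac{\beta-1}{4(3-\beta)}.$$

It suffices to record on which side of one fixed level the price lies. From such data the volatility is not even identifiable. We know of no earlier consistent test or estimator of jump activity under pure rounding.

The information comes from the durations between price changes. Brownian motion has no points of increase [Dvoretzky, Erdős and Kakutani (1961); see Peres (1996) for random walks], so it oscillates across every level it reaches. A jump can cross a level cleanly, and infinitely many do so when the jumps have infinite variation. We cancel biases by combining scales, as Reiß (2013) and Bull (2016) do. The expansion behind this cancellation uses Spitzer's identity and a two-region argument in the spirit of Brüning and Seeley (1985).

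Section 2 sets out the model, Section 3 states the results, and Section 4 contains the proofs.

## 2. The model

### 2.1. The observations

Let $X$ be an Itô semimartingale with drift $b_t$, continuous martingale part $\int_0^t\sigma_s\,dW_s$ and jump compensator $dt\,F_t(du)$. Fix a horizon $T$ and put $\Delta_n=T/n$.

Let $\mathcal Y\subset\mathbb R$ be a fixed, nonempty, locally finite set of *levels*. The rounded value of $z$ is the family $[z]=(1_{\{z>y\}})_{y\in\mathcal Y}$. This covers rounding of the price, rounding of the log-price, and a single threshold. We observe $[X_{i\Delta_n}]$ for $0\le i\le n$.

A *crossing* is a pair $(y,i)$ such that $X_{(i-1)\Delta_n}$ and $X_{i\Delta_n}$ lie on different sides of $y\in\mathcal Y$. Its *durations* $l$ and $l'$ are the lengths of the two runs of observations on one side of $y$ that it separates.

The price must visit a level for anything to be learned about small jumps. With $L^y$ the local time of $X$ at $y$, the positive results therefore hold on
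$$\Omega_T^L=\Big\{\sum_{y\in\mathcal Y}L_T^y>0\Big\}.$$

### 2.2. The assumptions

Below, $K_t\ge1$ is a locally bounded process. The first assumption is in force throughout.

**Assumption 1.** The processes $b$, $\sigma>0$ and $1/\sigma$ are locally bounded. For $v\in(0,1]$ we have $F_t(\{|u|>v\})\le K_tf(v)$, where $f$ is nonincreasing and $\int_0^1vf(v)\,dv<\infty$.

**Assumption 2** (finite activity). One can take $f\equiv1$.

**Assumption 3** (finite variation). One can take $f$ with $\int_0^1f<\infty$.

**Assumption 4** (infinite variation). For a nonincreasing $f_*\ge0$ with $\int_0^1f_*=\infty$, we have $F_t((v,\infty))\ge f_*(v)/K_t-K_t$ for all $t$ and $v\in(0,1]$, or the same holds for $-X$.

Every Lévy process with $\sigma>0$ satisfies exactly one of Assumptions 3 and 4. For estimation we need stable-like jumps. Write
$$\nu_a(du)=(a^+1_{\{u>0\}}+a^-1_{\{u<0\}})\,|u|^{-1-\beta}du.$$

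**Assumption 5.** For some $\beta\in(1,2)$ we have $F_t=1_{[-1,1]}\nu_{a_t}+F_t'$, where:

(i) $F'_t$ is a signed measure and $\int(|u|^r\wedge1)|F_t'|(du)$ is locally bounded, with $r=(1+\beta)/(5-\beta)$;

(ii) each of $a^\pm$ is either identically zero or locally bounded away from zero, and they are not both zero;

(iii) $\gamma_t=(\sigma_t,a_t^+,a_t^-)$ is adapted and càdlàg. On bounded intervals its paths have finitely many jumps, and modulus of continuity $O(\sqrt{t\log(1/t)})$ between jumps.

Since $\beta-1<r<\beta/2$, tempered stable jumps are included. Condition (iii) holds for Itô semimartingales with locally bounded coefficients and finitely many jumps. No independence between the components is assumed.

## 3. The results

### 3.1. Finite-variation alternatives

**Theorem 1.** *Let $X$ satisfy Assumption 3. For every $\varepsilon>0$ there is a model satisfying Assumption 2 whose rounded path on $[0,T]$ has a law within $\varepsilon$, in total variation, of the law of $([X_t])_{t\le T}$.*

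*Hence, if a sequence of tests based on the rounded path has asymptotic level at most $\alpha$ in every finite-activity model, its asymptotic power against $X$ is at most $\alpha$.*

The reason is that a small jump can be replaced by a drift which makes up for it before the next level is reached.

### 3.2. Infinite-variation alternatives

Let $A_n$ be the number of crossings whose two durations both exceed $n^{3/4}$.

**Theorem 2.** (a) *Under Assumption 3, $A_n$ is bounded in probability.*

(b) *Under Assumption 4, $\mathbb P(\{A_n\le c_n\}\cap\Omega_T^L)\to0$ whenever $c_n=o\big(\int_{n^{-1/20}}^1f_*\big)$.*

If also $c_n\to\infty$, the critical region $\{A_n>c_n\}$ has asymptotic level zero, and power one on $\Omega_T^L$. The choice $c_n=\sqrt{\log n}$ works against all stable-like jumps of index $\beta\ge1$.

For a Lévy process with $\sigma>0$, the two theorems give an exact criterion. A level-zero test of finite activity with power one on $\Omega_T^L$ exists if and only if $\int(|u|\wedge1)F(du)=\infty$.

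### 3.3. Estimating the index

For $x>0$ put $\omega_x(l)=1-e^{-x^2l/2}$ and
$$V_n(x)=\sum_{\text{crossings}}\big(\omega_{2x}(l)\,\omega_{2x}(l')-\omega_x(l)\,\omega_x(l')\big).$$
Our preliminary estimator is
$$\tilde\beta_n=1+\log_2\frac{V_n(2n^{-1/4})}{V_n(n^{-1/4})}.$$

For a polynomial $P(t)=\sum p_jt^j$, write $P[g](x)=\sum p_jg(2^jx)$. This operation annihilates $x^c$ when $P(2^c)=0$. Set
$$P_{b,J}(t)=\prod_{i=0}^J\Big[(t-2^{1+i(b-2)})\prod_{l=2}^{2J+5}(t-2^{l+i(b-2)})^2\Big].$$
Let $J_n$ be the integer nearest to $(\tilde\beta_n+1)/(4(2-\tilde\beta_n))$. Let $x_n$ be the largest power of $2$ not exceeding $n^{-(2-\tilde\beta_n)/(6-2\tilde\beta_n)}/\log n$. Define $\hat\beta_n$ as the zero of
$$b\mapsto P_{b,J_n}[V_n](x_n)$$
nearest to $\tilde\beta_n$. If $\tilde\beta_n\notin(1,2)$ or any step is undefined, put $\hat\beta_n=3/2$.

**Theorem 3.** *Under Assumption 5 there is $C=C(\beta)$ such that, on $\Omega_T^L$,*
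$$\hat\beta_n-\beta=O_P\big(n^{-\vartheta(\beta)}(\log n)^C\big).$$

To understand the exponent, consider crossings with a quiet period of length $h$ on both sides. Jumps produce about $h^{(1-\beta)/2}$ of them. Brownian oscillations hidden between two observations produce about $\sqrt{\Delta_n}/h$. These numbers balance at $h=\Delta_n^{1/(3-\beta)}$, where both are of order $n^{2\vartheta(\beta)}$.

### 3.4. Optimality

Fix $\sigma,a>0$ and $y_0\in\mathcal Y$. Under $\mathbb P_\beta$, let $X-y_0$ be the centered Lévy process with volatility $\sigma$ and Lévy measure $au^{-1-\beta}1_{(0,1]}(u)\,du$. Only $\beta$ is unknown. Assumption 5 holds, and $\Omega_T^L$ has probability one because $X$ starts at a level and has a Brownian component.

**Theorem 4.** *For each compact $B_0\subset(1,2)$ there are $c,C>0$ such that, for all estimators $\check\beta_n$ based on the rounded observations and all Borel sets $B\subset B_0$,*
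$$\liminf_n\int_B\mathbb P_\beta\big(|\check\beta_n-\beta|>n^{-\vartheta(\beta)}(\log n)^{-C}\big)\,d\beta\ \ge\ c\,|B|.$$

Thus the exponent $\vartheta(\beta)$ cannot be improved in the minimax sense, nor even pointwise on a set of indices of positive measure. We do not identify the best logarithmic factor or a limit law, and we make no claim about finite samples.

## 4. Proofs

### 4.1. Preliminaries

The constant $K$ may change from line to line. We write $a\lesssim b$ for $a\le K(\log n)^Kb$, and $a\approx b$ when this holds in both directions. *Negligible* means $O(n^{-p})$ for every $p$.

By localization [Jacod and Protter (2012), Section 4.4.1], we assume that the locally bounded processes in our assumptions and the jumps of $X$ are bounded. With probability close to one, only a fixed finite set of levels is reached.

Put $j(z,u)=|z+u|-|z|-u\,\mathrm{sgn}\,z$, so that $0\le j(z,u)\le2(|u|-|z|)_+$. Tanaka's formula reads
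$$L_t^z=|X_t-z|-|X_0-z|-\int_0^t\mathrm{sgn}(X_{s-}-z)\,dX_s-\sum_{s\le t}j(X_{s-}-z,\Delta X_s).\tag{1}$$
Also $\int_0^tg(X_s)\sigma_s^2ds=\int g(z)L_t^zdz$. Hence, for stopping times $\tau$ and $t\le T+1$,
$$\mathbb E[L^z_{\tau+t}-L^z_\tau\mid\mathcal F_\tau]\le K\sqrt t,\qquad \mathbb E\Big[\int_\tau^{\tau+t}|g|(X_s)\,ds\,\Big|\,\mathcal F_\tau\Big]\le K\sqrt t\,\|g\|_1.\tag{2}$$

We use Bernstein's inequality in the following form. A martingale with jumps $O(v)$ and predictable quadratic variation $O(v^2)$ stays below $v\log^2n/K$ in absolute value, outside an event of negligible probability.

### 4.2. Proof of Theorem 1

Fix $R$ large and put
$$g_\rho(z)=1+\sum_{y\in\mathcal Y,\,|y|\le R}\frac1{(z-y)^2+\rho^2},\qquad g=g_0,\qquad m_\varepsilon=\int_0^\varepsilon f.$$
Write $X_t=X_0+\int_0^t b^\circ_s ds+\int_0^t\sigma_s dW_s+\sum_{s\le t}\Delta X_s$, with $b^\circ$ bounded. We have $\int_{|u|\le\varepsilon}|u|F_t(du)\le Km_\varepsilon$. Integration by parts and (2) give
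$$\mathbb E\int_0^T\!\!\int_{|u|\le\varepsilon}(u^2g(X_t)\wedge1)F_t(du)\,dt\le K\int_0^\varepsilon f(v)\,\mathbb E\int_0^Tvg(X_t)1_{\{v^2g(X_t)<1\}}dt\,dv\le Km_\varepsilon.\tag{3}$$

Call a jump *tame* if $|\Delta X_s|\le\varepsilon$ and $4(\Delta X_s)^2g(X_{s-})\le1$. By (3), the expected number of non-tame jumps of size at most $\varepsilon$ is $O(m_\varepsilon)$. Let $\tau(t)$ be the time of the last non-tame jump up to $t$, or $0$ if there is none. For $\rho>0$ define
$$D_t^\rho=\sum_{\tau(t)<s\le t}\Delta X_s\exp\Big(-C\int_s^tg_\rho(X_v)\,dv\Big).$$

We have $|g_\rho'|\le2g_\rho^{3/2}$, $|g_\rho''|\le6g_\rho^2$ and $g_\rho\ge1$. Along a tame jump, $g_\rho$ grows by a factor of at most four. At other jumps $D^\rho$ is reset to zero. By Itô's formula, the drift of $(D^\rho)^2g_\rho(X)$ is at most
$$(K-2C)\big(g_\rho(X)D^\rho\big)^2+Km_\varepsilon^2+4\int_{|u|\le\varepsilon}(u^2g(X)\wedge1)F_t(du),$$
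with $K$ independent of $C,\rho,\varepsilon$. Take $2C=K+1$. Optional stopping and (3) give, for small $\varepsilon$,
$$\mathbb E\int_0^T(g_\rho(X_t)D_t^\rho)^2dt\le Km_\varepsilon,\qquad \mathbb P\Big(\sup_{t\le T}(D_t^\rho)^2g_\rho(X_t)>\tfrac14\Big)\le Km_\varepsilon.\tag{4}$$

Along a sequence $\rho\downarrow0$, the process $g_\rho(X)D^\rho$ converges weakly in $L^2(\mathbb P\otimes dt)$ to a progressive process $U$, with $\mathbb E\int_0^TU_t^2dt\le Km_\varepsilon$. Set
$$D_t=\sum_{\tau(t)<s\le t}\Delta X_s-C\int_{\tau(t)}^tU_s\,ds.$$
For fixed $t$, $D_t^\rho-D_t\to0$ weakly in $L^2$. Also $D_t^\rho$ converges almost surely, by dominated convergence, so its limit is $D_t$.

By (4), Fatou's lemma and right-continuity, $|D_t|\le\frac12g(X_t)^{-1/2}$ for all $t\le T$, outside an event of probability $O(m_\varepsilon)$. If in addition $\sup_{t\le T}|X_t|\le R-1$, then $X-D$ and $X$ have the same rounded path.

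The process $X-D$ has drift $b^\circ+CU$ and volatility $\sigma$, and it jumps only at the non-tame times. Delete its jumps at times when $|\Delta X|\le\varepsilon$, and switch off $U$ once $\int U^2dt$ reaches $\sqrt{m_\varepsilon}$. This changes the path with probability $O(\sqrt{m_\varepsilon})$, and the jump intensity is now at most $Kf(\varepsilon)$.

Finally, remove the drift $CU$ by Girsanov's theorem. The density $Z$ satisfies $\mathbb E(Z-1)^2\le e^{K\sqrt{m_\varepsilon}}-1$, and Assumption 2 holds under the new measure. Letting $\varepsilon\to0$ and then $R\to\infty$ proves the first claim, which implies the second. ∎

### 4.3. Proof of Theorem 2

It suffices to consider one level $y$. Put $k=\lfloor n^{3/4}\rfloor$ and $h=k\Delta_n$.

(a) By Theorem 1 we may assume finite activity, and by an equivalent change of measure, $b^\circ=0$. Counted crossings are more than $k$ steps apart. Each jump of $X$ therefore lies in $((i-1)\Delta_n,(i+k)\Delta_n]$ for at most two of them.

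Any other counted crossing occurs at one of the at most $n/k+1$ stopping times at which a run longer than $k$ has just ended. Outside a negligible event, $\int\sigma\,dW$ oscillates by at most $\sqrt{\Delta_n}\log n$ on each sampling interval. After such a crossing, this martingale must then avoid moving by $2\sqrt{\Delta_n}\log n$ in a given direction for a time $h$. By time change and reflection, this has conditional probability $\lesssim k^{-1/2}$. Since $nk^{-3/2}\approx n^{-1/8}$, with probability tending to one there is no such crossing.

(b) First, $z\mapsto L_T^z$ is continuous in $L^1$. Indeed, by (2), jumps smaller than $\delta$ contribute at most $K\int_0^\delta vf(v)\,dv$ in mean to the sum in (1), uniformly in $z$. The other terms are continuous by dominated convergence, because $X$ spends no time at a given point.

Put $v_n=n^{-1/20}/2$ and $I_n=\int_{2v_n}^1f_*\to\infty$. Let $Z_n$ count the jumps in $[0,T]$ from below $y-v_n$ to above $y+v_n$. Its compensator is at least
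$$\frac1K\int_{v_n}^{1/2}f_*(2z)L_T^{y-z}dz-K=\frac{I_n}{2K}\big(L_T^y+o_P(1)\big).$$
We may suppose $c_n\to\infty$. Stopping the compensator when it reaches $2c_n$ and applying Chebyshev's inequality gives $\mathbb P(Z_n\le c_n,\,L_T^y>0)\to0$.

Consider jumps larger than $v_n/\log^2n$. The probability that two of them occur within $3h$ of each other, or that one occurs within $3h$ of $0$ or $T$, is $\lesssim hv_n^{-4}\approx n^{-1/20}$. After their removal, Bernstein's inequality shows that $X$ oscillates by less than $v_n$ on all intervals of length $3h$, outside a negligible event. So $A_n\ge Z_n$ with probability tending to one. ∎

### 4.4. Proof of Theorem 3

#### The mean for a Lévy process

Let $\xi$ be centered and infinitely divisible, with unit Gaussian variance and Lévy measure $\lambda\nu_a$, where $a^\pm\le K$. Let $S$ be a random walk with steps distributed as $\xi$. Let $\kappa$ be independent of $S$, with $\mathbb P(\kappa<l)=\omega_x(l)$ for integers $l\ge0$.

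Take copies $M,M'$ of $\max_{0\le j\le\kappa}(-S_j)$, with $\xi,M,M'$ independent. Define
$$m(x)=\mathbb E(\xi-M-M')_+,\qquad \eta=\lambda x^{\beta-2},\qquad C_\beta=\frac{\Gamma(3-\beta)}{\beta(\beta-1)}.$$

**Lemma 1.** *As $x,\eta\to0$:*

(a) $m(x)=C_\beta a^+x\eta+O(x^2+x\eta^2)$;

(b) $\mathbb P(M+M'\le\xi+v)\le Kx^2(1+v^2)$ *for all $v\ge0$;*

(c) *if $J\ge1$ and $J(2-\beta)<1$, then* $P_{\beta,J}[m](x)=O(x\eta^{J+1}+x^{J+2})$.

*Proof.* Write $\mathbb Ee^{-i\theta\xi}=e^{-\psi(\theta)}$, where $\psi=\theta^2/2+\lambda\chi$, $\mathrm{Re}\,\chi\ge0$, and $\chi$ is homogeneous of degree $\beta$. Let $\varphi(\theta)=\mathbb Ee^{i\theta M}$. Since $\mathbb E\xi=0$ and $\pi|z|=\int(1-\cos\theta z)\theta^{-2}d\theta$,
$$m(x)=\frac1{2\pi}\int(1-e^{-\psi(\theta)})\,\varphi(\theta)^2\,\frac{d\theta}{\theta^2}.\tag{5}$$

Spitzer's identity [Feller (1971), Chapter XVIII] states that
$$\log\varphi(\theta)=\sum_{j\ge1}j^{-1}e^{-jx^2/2}\,\mathbb E(e^{i\theta(-S_j)_+}-1).$$
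With $\Phi(w)=-\log(1-e^{-w})$, this becomes $\log\varphi=\mathcal C[\Phi(x^2/2+\psi)]$, where
$$\mathcal CF(\theta)=\frac1{2\pi i}\int_{\mathbb R}(F(z)-F(0))\frac{\theta\,dz}{z(z-\theta)}\qquad(\mathrm{Im}\,\theta>0),$$
and boundary values are taken for real $\theta$.

Put $w=(x^2+z^2)/2$ and expand $\Phi(w+\lambda\chi)$ in powers of $\lambda$. For $j\ge1$ and $0\le t\le1$ we have $|\Phi^{(j)}(w+t\lambda\chi)|\le Kw^{-j}$. So the term or remainder $F$ of order $j\ge1$ satisfies
$$|F(z)|+|zF'(z)|\le K\eta^j\min(|z|/x,\,x/|z|)^{2-\beta}.$$
Splitting the integral at $|z-\theta|=|\theta|/2$ gives $|\mathcal CF|\le K\eta^j$ on $\mathbb R$. Hence, for any $J\ge0$ and uniformly in real $\theta$,
$$\varphi=\varphi_0\exp\Big(\sum_{j=1}^J\lambda^jg_j+O(\eta^{J+1})\Big),\qquad g_j=\frac{\mathcal C[\chi^j\Phi^{(j)}(w)]}{j!},\qquad |\lambda^jg_j|\le K\eta^j,\tag{6}$$
where $\varphi_0$ corresponds to $\lambda=0$.

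The function $\Phi(w)-\log\frac{4+z^2}{x^2+z^2}$ is analytic for $|x|<1/2$ and $|\mathrm{Im}\,z|<3/2$, and is $O(|z|^{-2})$ at infinity. Moving its contour to $\mathrm{Im}\,z=-1$ gives
$$\varphi_0(\theta)=\frac x{x-i\theta}\cdot\frac{2-i\theta}2\,e^{A_0(x,\theta)},\qquad A_0(x,0)=0.\tag{7}$$
Here and below, the functions $A_j$ are bounded and analytic on $\{|x|<1/4,\ |\mathrm{Im}\,\theta|<1/2\}$. In particular $|\varphi(\theta)|\le Kx|1-i\theta|/|x-i\theta|$ on $\mathbb R$. By the Phragmén–Lindelöf principle, this bound extends to the upper half-plane.

(b) It follows that $\mathbb P(M\le v)\le e\,\varphi(i/v)\le Kx(1+v)$. Combine this with independence and $\mathbb E(1\wedge x^2\xi^2)\le K(x^2+\lambda x^\beta)\le Kx^2$.

(a) In (5), write
$$1-e^{-\psi}=\frac{\theta^2}{2(1+\theta^2)}+\lambda\chi1_{\{|\theta|\le1\}}+O\big((\theta^4+\lambda|\theta|^{\beta+1})\wedge1\big).$$
The first term contributes $\varphi(i)^2/4=O(x^2)$, and the last contributes $O(x^2)$.

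For $|\theta|\le1$ we have $\varphi^2=(x/(x-i\theta))^2(1+O(\eta+|\theta|))$. The leading factor is the characteristic function of a gamma variable $Z$ with shape $2$ and rate $x$. Up to $O(x^2+x\eta^2)$, the middle term therefore contributes
$$\frac\lambda{2\pi}\int\chi(\theta)\,\mathbb Ee^{i\theta Z}\,\frac{d\theta}{\theta^2}=\lambda\int\mathbb E(u-Z)_+\,\nu_a(du)=C_\beta a^+x\eta.$$

(c) For $1\le j\le J$, the number $j\beta$ is not an integer. So $\chi(z)^j$ is a linear combination of $(-iz)^{j\beta}$ and $(iz)^{j\beta}$. Move the two contours to $\mathrm{Im}\,z=1$ and $\mathrm{Im}\,z=-1$ respectively. The only poles crossed are $\theta$ and $\pm ix$, and $w^j\Phi^{(j)}(w)$ is analytic near $0$. This yields
$$g_j(\theta)=c_j(-i\theta)^{j\beta}\Phi^{(j)}\Big(\frac{x^2+\theta^2}2\Big)+x^{j(\beta-2)}R_j\Big(x^2,\frac x{\theta-ix},\frac x{\theta+ix}\Big)+A_j(x,\theta),\tag{8}$$
where $c_j$ and the coefficients of the polynomial $R_j$ are bounded.

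Let $I(x,\theta)$ be the Taylor polynomial of order $J$ in $\lambda$ of $(1-e^{-\psi})\varphi^2/|\theta|$. The term or remainder of order $i$ of $1-e^{-\psi}$ has absolute integral $O(x\eta^i)$ against $|\varphi_0|^2\theta^{-2}d\theta$. So by (6),
$$2\pi\,m(x)=\int I(x,\theta)\frac{d\theta}{|\theta|}+O(x\eta^{J+1}).$$
Put $c=1-J(2-\beta)>0$. Formulas (7) and (8) describe $I$ in two overlapping regions. In both, $0\le i\le J$.

* For $|\theta|\le K\sqrt x$, each term of $I$ is a product of two factors. One is homogeneous in $(x,\theta)$ of degree $1+i(\beta-2)$ and is $O(|\theta|^c)$. The other is bounded and analytic near $(0,0)$. Expanding the latter shows that, up to $O(x^{J+2}|\theta|^c)$, $I$ is a sum of homogeneous functions of degrees $l+i(\beta-2)$ with $1\le l\le2J+4$.
* For $|\theta|\ge\sqrt x/K$, each term is $x^{2+i(\beta-2)}$ times a function analytic in $x$ on the disc of radius $(|\theta|\wedge1)/4$. By Cauchy's estimates, up to $O(x^{J+2}(|\theta|^c\wedge|\theta|^{-1}))$, $I$ is a combination of the powers $x^{l+i(\beta-2)}$ with $2\le l\le2J+5$. The coefficients do not depend on $x$.

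Factor $P_{\beta,J}=Q_1Q_2$, where $Q_d(t)=\prod_{i=0}^J\prod_{l=d}^{2J+5}(t-2^{l+i(\beta-2)})$. The measure $d\theta/|\theta|$ is invariant under dilation. Inside the integral we may therefore let $Q_1$ act by doubling $x$ and $\theta$ together, and $Q_2$ by doubling $x$ alone. These two operations commute. The first annihilates the first expansion and the second annihilates the second, which leaves $O(x^{J+2})$. ∎

#### Occupation times

We now treat a single level, taken to be $0$. After localization, $\gamma$ has a bounded number of jumps and a deterministic modulus of continuity between them. Redefining $b$ and $F'$, we may assume that all jumps are compensated and that
$$F_t=\nu_{a_t}+F_t',\qquad\int(|u|^r\vee|u|)\,|F_t'|(du)\le K.$$

Put
$$h=\Delta_n/x^2,\qquad N=h^{(1-\beta)/2},\qquad k=\lceil x^{-2}\log^2n\rceil,\qquad w=k\Delta_n\approx h.$$
With $\lambda=\Delta_n^{1-\beta/2}$ we have $\eta=h^{1-\beta/2}=N\sqrt h$. We use two regimes, each with its own block length $H$:
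$$\text{(R1)}\quad h\approx\Delta_n^{1/(3-\beta)},\ \ H=\Delta_n^{1/2}\approx hN;\qquad\quad\text{(R2)}\quad h\approx\Delta_n^{1/2},\ \ H=\Delta_n^{(5-\beta)/8}\approx h\sqrt N.$$
In both, $H\lesssim hN\le\sqrt h$.

Cut $[0,T]$ into blocks at the multiples of $H$ and at the jump times of $\gamma$. Let $\bar\gamma_s=(\bar\sigma_s,\bar a_s)$ be the value of $\gamma$ at the start of the block containing $s$. Then $|\gamma_s-\bar\gamma_s|\lesssim\sqrt H$.

**Lemma 2.** *Let $G(z;\gamma)\ge0$ satisfy, uniformly in $\gamma$, $\|G\|_1\lesssim N$ and*
$$G(z;\gamma)\lesssim\sqrt h\,|z|^{-1-\beta}+|z|^{-\beta}1_{\{|z|>1\}}\qquad\text{for }|z|\ge\sqrt w\log^2n.\tag{9}$$
*Then*
$$\mathbb E\Big|\int_0^TG(X_s;\bar\gamma_s)\,ds-\int_0^T\|G(\cdot\,;\bar\gamma_s)\|_1\,\bar\sigma_s^{-2}\,dL_s^0\Big|\lesssim N\sqrt{h/H}.$$

*Proof.* By (2) and (9), the region $|z|>\sqrt H$ contributes $\lesssim\sqrt hH^{-\beta/2}+1\lesssim N\sqrt{h/H}$. So assume that $G$ vanishes there. Then $\int|z|G\,dz\lesssim N\sqrt h=\eta$.

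Let $\tau$ be a stopping time in a block ending at $\tau'$, and put $\ell(z)=\mathbb E[L_{\tau'}^z-L_\tau^z\mid\mathcal F_\tau]$. Take conditional expectations in (1). The drift and $F'$ contribute $O(H)$.

The function $\int j(z,u)\nu_a(du)$ is linear in $a$ and bounded by $K|z|^{1-\beta}$. For fixed $\delta>0$, its part with $|z|>\delta$ contributes $O(H)$. In the remaining part, replacing $\gamma$ by $\bar\gamma$ costs $\lesssim H$, by (2). Thus, up to an error $\lesssim H$,
$$\ell(z)=\ell_0(z)-\int\ell(z+v)\,q(v)\,dv,$$
where $\ell_0$ is $2$-Lipschitz and $\|q\|_1\le K\delta^{2-\beta}$. Choose $\delta$ so that $\|q\|_1\le1/2$. Taking differences and absorbing the convolution term gives
$$\sup_v|\ell(v+z)-\ell(v)|\lesssim|z|+H.$$

Let $A$ be the difference of the two integrals in the lemma, accumulated over this block. For every $\tau$ as above,
$$|\mathbb E[A_{\tau'}-A_\tau\mid\mathcal F_\tau]|\lesssim\eta+NH\lesssim\eta.$$
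Since $(A_{\tau'}-A_\tau)^2=2\int_\tau^{\tau'}(A_{\tau'}-A_t)\,dA_t$, optional projection and (2) bound the conditional second moment by $\lesssim\eta N\sqrt H$.

Apply these two bounds at the first time in the block at which $|X|\le\sqrt H$. Before that time, $A$ vanishes. After it, $X$ spends an expected time at least $H/2$ in $[-K\sqrt H,K\sqrt H]$ during the next $H$ units of time. By (2), the expected number of blocks containing such a time is therefore $O(H^{-1/2})$.

Summing the conditional means and the martingale differences separately gives $\eta/\sqrt H+\sqrt{\eta N}\lesssim N\sqrt{h/H}$. ∎

#### Approximation of the statistic

Let $\bar m$ be the sum of the functions $m$ associated with $\sigma^{-\beta}(a^+,a^-)$ and $\sigma^{-\beta}(a^-,a^+)$. Set
$$\mu(x;\gamma)=\sigma\Delta_n^{-1/2}\big(\bar m(2x)-\bar m(x)\big).$$
By Lemma 1(a),
$$\mu(x;\gamma)=N\big(C_\beta(2^{\beta-1}-1)(a^++a^-)\sigma^{1-\beta}+O(\eta+x/\eta)\big).\tag{10}$$
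Let $V_n^0$ be the part of $V_n$ coming from the level $0$.

**Lemma 3.** *The quantity $\mathbb E\big|V_n^0(x)-\int_0^T\mu(x;\bar\gamma_s)\bar\sigma_s^{-2}dL_s^0\big|$ is $\lesssim\sqrt N$ in* (R1). *In* (R2) *it is $O(Nn^{-c})$ for some $c>0$.*

*Proof. Step 1: windows.* Replace durations greater than $k$ by $\infty$, at negligible cost. Let $Y_i\ge0$ be the resulting weight of step $i$, with $Y_i=0$ if there is no crossing. Then $Y_i=0$ unless there is a second crossing within $k$ steps. Since $Y_i\le1\wedge2x^2l'$, the total weight of any $O(k)$ consecutive steps is $\lesssim1$.

Take a smooth probability density $\rho$ supported in $(2,3)$ and put
$$U_s=\sum_i\rho\big((i\Delta_n-s)/w\big)Y_i.$$
Then $U_s\lesssim1$, and $U_s$ depends only on the path over $(s,s+4w]$. Moreover $|V_n^0-w^{-1}\int_0^TU_s\,ds|\lesssim1$. The variables $U_s-\mathbb E[U_s\mid\mathcal F_s]$ are orthogonal at lags above $4w$, so
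$$\mathbb E\Big(\frac1w\int_0^T(U_s-\mathbb E[U_s\mid\mathcal F_s])\,ds\Big)^2\lesssim\frac1w\int_0^T\mathbb EU_s\,ds.\tag{11}$$

*Step 2: coupling.* Fix $s$, condition on $\mathcal F_s$, and write $\bar\gamma=\bar\gamma_s$. Let $F_t^\circ$ equal $\nu_{a_t}$ on $\{|u|\le\sqrt h\}$ and $\nu_{\bar a}$ elsewhere.

On an extension of the space, delete jumps by thinning at rate $(F_t-F_t^\circ)^+$, and add jumps at rate $(F_t-F_t^\circ)^-$. Then replace each jump $u$ with $|u|\le\sqrt h$ by the jump $\tilde u$ of the same sign defined by
$$|\tilde u|^{-\beta}-h^{-\beta/2}=(a_t^\pm/\bar a^\pm)\big(|u|^{-\beta}-h^{-\beta/2}\big).$$
The resulting jumps have compensator $\nu_{\bar a}$. Their compensated sum, plus $X_s+\bar\sigma(W-W_s)$, is therefore a Lévy process $\tilde X$ started at $X_s$.

Put $\epsilon=\sqrt{hH}$. Call a deleted or added jump larger than $\epsilon$ a *defect*. Until $\gamma$ next jumps, we have $|\tilde u-u|\lesssim\sqrt H|u|$ on the window, and defects larger than $v$ have intensity
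$$\lesssim\pi(v):=(v\vee\epsilon)^{-r}+\sqrt H\,(v\vee\sqrt h)^{-\beta}.$$
Apart from defects, $X-\tilde X$ consists of a drift $\lesssim w(1+N\sqrt H)\lesssim\epsilon$ and a martingale. That martingale has jumps $\lesssim\epsilon$ and predictable variation $\lesssim w(H+\epsilon)\lesssim\epsilon^2$. So for a suitable $\epsilon'\approx\epsilon$, we have $|X-\tilde X|\le\epsilon'$ on the window unless a defect occurs, $\gamma$ jumps, or a negligible event occurs.

The last two cases cost $\lesssim1$ after integration against $ds/w$ and taking expectations. For defects, put $c(z)=1\wedge(\sqrt w/|z|)^\beta$. From any stopping time, $X$ or $\tilde X$ moves by $|z|/3$ within time $4w$ with probability at most $Kc(z)$.

A crossing requires a move of $|X_s|/3$ before, at, or after the first defect. The probability of having both a defect and a crossing of either process is thus
$$\lesssim w\big(\pi(0)c(X_s)+\pi(|X_s|)\big).$$
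By (2), the total cost of defects is $\lesssim\sqrt h\,\epsilon^{-r}+N\sqrt H+1$.

*Step 3: the Lévy model.* Let $g(z)$ be the mean of $Y_i$ for $\tilde X$, given $\tilde X_{(i-k-1)\Delta_n}=z$. Integrating over $z$ amounts to integrating over the level.

Consider the levels that lie above the last $\kappa+1$ observations before step $i$ and below the first $\kappa'+1$ after it, where $\kappa'$ is an independent copy of $\kappa$. They form an interval whose length is distributed as $\bar\sigma\sqrt{\Delta_n}(\xi-M-M')_+$. Adding downward crossings gives $\|g\|_1=\Delta_n\mu(x;\bar\gamma)$, up to a negligible error.

Let $g^*(z)$ be the mean oscillation of $Y_i$ under perturbations of the path of size at most $\epsilon'$. Such a perturbation matters only if the level is within $\epsilon'$ of an endpoint of the above interval, and the signed length of the interval is at least $-2\epsilon'$. By Lemma 1(b),
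$$\|g^*\|_1/\Delta_n\lesssim(\epsilon/h)(1+\epsilon^2/\Delta_n).$$

Let $(\mathsf P_t)$ be the semigroup of $\tilde X$. Its Gaussian component gives $\|\partial_t^j\mathsf P_tg\|_\infty\le K_jt^{-j}$ for $t\le1$. Since $\rho$ is smooth with compact support and $k$ grows polynomially, the Riemann sum for $w^{-1}\mathbb E[U_s(\tilde X)\mid X_s=z]$ differs negligibly, uniformly in $z$, from
$$G(z)=\Delta_n^{-1}\int\rho(v)\,\mathsf P_{(v-1)w-\Delta_n}g(z)\,dv.$$
Define $G^*$ from $g^*$ in the same way. Then $\|G\|_1=\|g\|_1/\Delta_n$, and similarly for $G^*$.

*Step 4: tails.* The variable $U_s$ vanishes for $\tilde X$ and for all its $\epsilon'$-perturbations unless two different steps of $\tilde X$ meet $[-\epsilon',\epsilon']$. We claim that, from the starting point $z$, this event has probability $\lesssim w$ times the right side of (9).

For $|z|>1$, the probability of moving by $|z|/2$ is already $O(w|z|^{-\beta})$. For $\sqrt w\log^2n\le|z|\le1$, Bernstein's inequality shows that a jump larger than $|z|/\log^2n$ is needed. One of the two steps lies before or after that jump.

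* The first case has probability $\lesssim c(z)\,w|z|^{-\beta}$.
* In the second, integration over the jump size gives $\lesssim w|z|^{-1-\beta}\|c\|_1$.

This proves the claim. So $G$ satisfies (9), and in the error bound we may truncate $G^*$ so that it also satisfies (9).

*Step 5: conclusion.* Apply Lemma 2 to $G$ and $G^*$. The preceding bounds also show that (11) is $\lesssim N$. The total error is
$$\lesssim N\sqrt{h/H}+(\epsilon/h)(1+\epsilon^2/\Delta_n)+\sqrt h\,\epsilon^{-r}.$$
In (R1), $\epsilon\approx h^{(5-\beta)/4}\lesssim\sqrt{\Delta_n}$, and each term is $\lesssim\sqrt N$ by the definition of $r$. In (R2), the first two terms are $\lesssim N^{3/4}$ and the third is $\lesssim Nh^{\beta/2-r}$. ∎

#### End of the proof

Sum over the levels and work on $\Omega_T^L$. In (R2), both $\eta$ and $x/\eta$ are polynomially small. Lemma 3 and (10) give $\tilde\beta_n-\beta=O_P(n^{-c})$ for some $c>0$.

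With probability tending to one, $(x_n,J_n)$ therefore belongs to a deterministic set of boundedly many pairs $(x,J)$. Each pair satisfies (R1), $x/\eta\to0$, and
$$(\beta-1)/2<J(2-\beta)<1.$$
Fix such a pair and put $\Psi_n(b)=P_{b,J}[V_n](x)/V_n(x)$. By Lemma 3 and (10), $N/V_n(x)=O_P(1)$, and $V_n(2^jx)/V_n(x)\to2^{j(\beta-1)}$ in probability. Hence $\Psi_n(b)\to P_{b,J}(2^{\beta-1})$ in probability, in $C^1$ on compact sets.

The limit has a simple zero at $b=\beta$. Indeed, $l+i(\beta-2)=\beta-1$ forces $l=i=1$, because $|i-1|(2-\beta)<1$.

Finally, Lemma 1(c) gives $P_{\beta,J}[\mu](x)=O(N\eta^J)=O(\sqrt N)$, uniformly in $\gamma$. By Lemma 3, $\Psi_n(\beta)=O_P(N^{-1/2}\log^Cn)$. So $\Psi_n$ has a unique zero in a fixed neighborhood of $\beta$, and its distance to $\beta$ is of that order. Since $N\approx n^{2\vartheta(\beta)}$, Theorem 3 follows. ∎

### 4.5. Proof of Theorem 4

All bounds here are uniform in $\beta\in B_0$, which we take to be an interval. We show that the Fisher information of the signs $(1_{\{X_{i\Delta_n}>y_0\}})_{i\le n}$ satisfies
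$$\mathcal I_n(\beta)\lesssim n^{2\vartheta(\beta)}.\tag{12}$$

This implies the theorem. Let $\pi_\beta$ be the probability mass function of the signs. For an estimator based on the signs and an interval $I$,
$$\int_I\mathbb P_\beta(|\check\beta_n-\beta|\le\delta)\,d\beta\le2\delta\sum_s\sup_{\beta\in I}\pi_\beta(s)\le2\delta\Big(1+\int_I\sqrt{\mathcal I_n(\beta)}\,d\beta\Big).$$
Cover $B_0$ by intervals of length $1/\log n$, on which $n^{\vartheta(\beta)}$ varies by a bounded factor. For $C$ large, the integrated probability of an error below $n^{-\vartheta(\beta)}(\log n)^{-C}$ tends to zero. Moreover, with probability at least some $c>0$, the path meets no cell other than the two adjacent to $y_0$. On that event the rounded data are a function of the signs.

#### Step 1: a single increment

The walk $S_i=(X_{i\Delta_n}-y_0)/(\sigma\sqrt{\Delta_n})$ has centered steps $\xi$ with bounded variance, a standard normal component $Z$, and Lévy measure
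$$\nu(du)=\lambda u^{-1-\beta}1_{\{0<u\le1/(\sigma\sqrt{\Delta_n})\}}du,\qquad\lambda=a\sigma^{-\beta}\Delta_n^{1-\beta/2}.$$
Let $p$ be the density of $\xi$. A dot denotes $\partial_\beta$, so $\dot\nu=-\log(\sigma\sqrt{\Delta_n}\,u)\,\nu$. For $m\ge1$ put
$$\eta_m=\lambda(m\wedge n)^{1-\beta/2},\qquad\Lambda_m=1+\lambda(m\wedge n)^{(3-\beta)/2}\le K\sqrt m.$$

The Lévy–Khintchine formula gives, for every $m$,
$$|\hat{\dot p}(\theta)|\lesssim(\lambda|\theta|^\beta\wedge\theta^2)\,e^{-\theta^2/4}\lesssim\eta_m|\theta|(\theta^2+1/m)^{1/2}e^{-\theta^2/4}.\tag{13}$$
There are no negative jumps, so we may move the inversion contour to $\mathrm{Im}\,\theta=y+1$. For $0\le y\le\log n$ and $z\ge0$ this gives
$$p(-y-z)\lesssim e^{-y^2/2-z},\qquad|\dot p(-y-z)|\lesssim\lambda e^{-y^2/2-z}.\tag{14}$$

Next consider the event that the jump part is smaller than $1/\log n$, and the event that it has exactly one jump above $1$. They give, respectively,
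$$p(z)\gtrsim e^{-z^2/2}\quad(|z|\le2\log n),\qquad p(z)\gtrsim\lambda(2+z)^{-1-\beta}\quad(0\le z\le\sqrt n/K).\tag{15}$$
With $\bar\xi=1+|\xi|$, splitting the jumps at $\sqrt m$ gives
$$\mathbb E[\bar\xi(\bar\xi^2\wedge m)]\le K\Lambda_m.\tag{16}$$

Finally, the score $(\dot p/p)(\xi)$ has fourth moment $\lesssim1$. Indeed, it is the conditional expectation, given $\xi$, of
$$\int_0^1(e^{uZ-u^2/2}-1-uZ)\,\dot\nu(du)+\sum_{\text{jumps }u>1}\frac{d\dot\nu}{d\nu}(u)-\int_1^\infty(1+uZ)\,\dot\nu(du).$$

#### Step 2: the killed walk

Let $q_j(z,z')$ be the $j$-step density of the walk killed on changing side, and put $s_j(z)=1\wedge((1+|z|)/\sqrt j)$. The following estimates are classical for a fixed step law. We need them uniformly in $n$.

**Lemma 4.** *The following hold for both $S$ and $-S$.*

(a) $\int q_j(z,z')\,dz'\le Ks_j(z)$ *and* $q_j(z,z')\le Kj^{-1/2}s_j(z)s_j(z')$.

(b) $q_j(z,z')\ge j^{-3/2}/K$ *if $z,z'\in[-1,1]$ are on the same side.*

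(c) $\mathbb P(S_1,\dots,S_j>0,\ S_j\le v)\ge v^2j^{-3/2}/K$ *for $K\le v\le\sqrt j$.*

*Proof.* (a) The product of the two mean ladder heights is $\mathrm{Var}(\xi)/2$ [Feller (1971), Section XVIII.5]. Each height exceeds $1$ with probability at least $1/K$, so both means are bounded. By Wald's identity, the mean overshoot from $z$ is at most $K(1+|z|)$. By optional stopping, the same bound holds for $\int|z'|q_j(z,z')\,dz'$.

Let $Q_j=\int q_j(z,z')\,dz'$. Since $q_{2j}\le Q_j/\sqrt j$, this first-moment bound implies $Q_{2j}^2\le K(1+|z|)Q_j/\sqrt j$. Induction over powers of two gives the first bound. For the second, split the path into three parts, use the density bound $Kj^{-1/2}$ on the middle part, and reverse the last part.

(b) Given the endpoints, some cyclic shift of the increments keeps the path above the chord, and some shift keeps it below. So $q_j$ is at least $1/j$ times the unkilled density, which is at least $j^{-1/2}/K$.

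(c) By duality, this is the probability that $j$ is an ascending ladder time and $S_j\le v$. By (b), a ladder step has duration $t$ and height at most $1$ with probability at least $t^{-3/2}/K$.

Let $i\le v/K$. By (a) and Kolmogorov's inequality, with probability at least $1/2$ the first $i$ ladder steps take time less than $j/2$ and rise by at most $v-1$. Insert one step of the remaining duration at any of the $i+1$ possible places. These events are disjoint, and summing over $i$ proves (c). ∎

#### Step 3: cycles

Cut the walk at its downward crossings. A cycle starts at $-y\le0$, has $l$ nonpositive observations and then $l'$ positive ones, and ends at $-y'$. Let $Q(y;l,l',y')$ be the density of $(l,l',y')$ given $y$. Revealing these variables for all cycles can only increase the information.

For $y,y'\le\log n$ we have
$$Q\gtrsim e^{-(y^2+y'^2)/2}(ll')^{-3/2}\Lambda_{l\wedge l'}.\tag{17}$$
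To see this, require the first and last intermediate positions to lie within $1/\log n$ of zero, and use (15). Imposing the same restriction on both ends of the upward crossing gives the term $1$ in $\Lambda$, by Lemma 4(b).

For the other term, let those two ends range within $v=\sqrt{l\wedge l'\wedge n}/K$ of zero. Lemma 4(c) and (15) then give
$$v^2l^{-3/2}\cdot\lambda v^{-1-\beta}\cdot v^2l'^{-3/2}.$$
If $v$ is bounded, the first term already suffices.

The density $Q$ is an integral of a product of $l+l'$ factors $p$. Let $e^{-y'^2/2}D_i$ be this integral with the $i$th factor replaced by $\dot p$. Put
$$\Sigma=\sup_{y,y'\le\log n}\ \sum_{l,l'\le n^{20}}\frac{(ll')^{3/2}}{\Lambda_{l\wedge l'}}\Big(\sum_i|D_i|\Big)^2.$$
We claim that
$$\mathcal I_n\lesssim1+\sqrt n\,\Sigma.\tag{18}$$

For each cycle begun before time $n$, sum the scores of its steps, keeping only the first $n$ if it is longer. The total over these cycles is the full score up to a stopping time in $[n,2n]$. Its conditional expectation given the signs is therefore the score of the signs.

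Condition first on all the revealed variables. By the Markov property, the cycle sums become martingale differences $\zeta$, with $|\zeta|\le e^{-y'^2/2}\sum_i|D_i|/Q$. Thus $\mathcal I_n\le\mathbb E\sum\zeta^2$.

By (14), Lemma 4(a) and the overshoot bound, the probability that one of these cycles is longer than $n^{20}$, or has $y\vee y'>\log n$, is $\lesssim n^{-9}$. By the fourth moment bound on the score, such cycles contribute $O(1)$.

The density of $S_i$ is at most $i^{-1/2}$. By (14), the expected number of cycles other than the first that start in $-dy$ is therefore $\lesssim\sqrt n\,e^{-y^2/2}dy$. Together with (17), this proves (18).

#### Step 4: an energy bound

Let $\|\cdot\|$ be the $L^2$ norm, let $\check p(z)=p(-z)$, and put
$$[g]_j^2=\int(\theta^2+1/j)\,e^{-\theta^2/4}|\hat g(\theta)|^2d\theta.$$
By (13),
$$|\langle\dot p*f,g\rangle|\lesssim\eta_{i\wedge j}\,[f]_i\,[g]_j.\tag{19}$$

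Suppose that each $g_{j+1}$ is a restriction of $p*g_j$ or of $\check p*g_j$ to a half-line. Since $|\hat p|^2\le e^{-\theta^2}$,
$$2\pi(\|g_j\|^2-\|g_{j+1}\|^2)\ge\int(1-e^{-\theta^2})|\hat g_j|^2d\theta.$$
Telescoping gives
$$\sum_{J\le j<2J}[g_j]_j^2\le K\|g_J\|^2.\tag{20}$$

We apply this to four sequences:
$$\begin{aligned}
u_1&=\delta_{-y},& u_{i+1}&=1_{(-\infty,0]}\,(p*u_i),\\
v_1(z)&=e^{y'^2/2}p(-y'-z)1_{\{z>0\}},\quad& v_{i+1}&=1_{(0,\infty)}\,(\check p*v_i),\\
g_{l',0}&=v_{l'},& g_{l',j+1}&=1_{(-\infty,0]}\,(\check p*g_{l',j}),\\
f_{l,0}&=u_l,& f_{l,j+1}&=1_{(0,\infty)}\,(p*f_{l,j}).
\end{aligned}$$
By Lemma 4(a) and (14), $u_i$ and $v_i$ are pointwise $\lesssim s_i(z)/i$. They have mass $\lesssim i^{-1/2}$ and norm $\lesssim i^{-3/4}$. For the point mass $u_1$ we use $[u_1]_1\le K$ instead.

With $m=J\wedge l'$, we also have
$$\|g_{l',J}\|\lesssim l'^{-3/2}J^{-3/4}(l'/m)^{1/4}\Lambda_m.\tag{21}$$
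Indeed, $g_{l',1}$ is the expectation of $v_{l'}(\cdot+\xi)1_{(-\infty,0]}$. For fixed $\xi>0$, this function is supported in $[-\xi,0]$. It has mass $\lesssim l'^{-3/2}(\bar\xi^2\wedge l')$ and norm $\lesssim l'^{-3/2}(\bar\xi^2\wedge l')^{3/4}$.

Further killed steps do not increase its norm. For $J\ge2$, Lemma 4(a) also bounds the norm after $J-1$ steps by $K\bar\xi J^{-3/4}$ times the mass. Use the first bound when $J\le\bar\xi^2\wedge l'$, and the second otherwise. In both cases the result is
$$\lesssim l'^{-3/2}J^{-3/4}(l'/m)^{1/4}\,\bar\xi(\bar\xi^2\wedge m),$$
and (16) gives (21).

The same bound holds for $f_{l,J}$, with $l$ in place of $l'$. For $l=1$ it follows directly from Lemma 4(a).

#### Step 5: bounding $\Sigma$

Put
$$R=\sup_m\frac{\eta_m^2}{\Lambda_m}\le\sup_{m>0}\frac{\lambda^2m^{2-\beta}}{1+\lambda m^{(3-\beta)/2}}\le\lambda^{2/(3-\beta)}.$$
We split indices into dyadic ranges, which costs only logarithmic factors. There are three kinds of terms $D_i$.

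*The upward crossing.* This term is $\langle\dot p*u_l,v_{l'}\rangle$. By (19) and (20), the range $l\in[I,2I)$, $l'\in[J,2J)$ contributes $\lesssim\eta_{I\wedge J}^2/\Lambda_{I\wedge J}\le R$ to $\Sigma$.

*Steps inside a run.* In the first run the terms are $\langle\dot p*u_i,g_{l',j}\rangle$ with $i+j=l$. Fix $l'$ and restrict to $i\in[I,2I)$ and $j\in[J,2J)$. By (19), (20) and Young's convolution inequality,
$$\sum_l\Big(\sum_{i+j=l}|\langle\dot p*u_i,g_{l',j}\rangle|\Big)^2\lesssim\eta_{I\wedge J}^2\,(I\wedge J)\,I^{-3/2}\,\|g_{l',J}\|^2.$$
With $m=J\wedge l'$, the weight in $\Sigma$ is at most $K(I\vee J)^{3/2}l'^{3/2}/\Lambda_m$. By (21) and $\Lambda_m\le K\sqrt m$, the contribution is
$$\lesssim\frac{\eta_{I\wedge J}^2}{\sqrt{I\wedge J}}\cdot\frac{\Lambda_m}{\sqrt m}\cdot\frac1{l'}\lesssim\frac R{l'}.$$
Summing over $l'\le n^{20}$ gives $\lesssim R$. The terms $\langle\dot p*f_{l,j},v_i\rangle$ of the second run are symmetric.

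*The last step.* By (14), this term is $\lesssim\lambda\langle p*u_l,\tilde v_{l'}\rangle$, where $\tilde v$ is defined like $v$ but starts from $e^{-z}1_{\{z>0\}}$. Condition on the crossing step $\xi$. Use the pointwise bound for the longer run, the mass bound for the shorter one, and (16). The term is then $\lesssim\lambda(ll')^{-3/2}\Lambda_{l\wedge l'}$, so it contributes $\lesssim\lambda^2\lesssim R$.

Thus $\Sigma\lesssim\lambda^{2/(3-\beta)}$, and (18) gives
$$\mathcal I_n\lesssim n^{1/2-(2-\beta)/(3-\beta)}=n^{2\vartheta(\beta)}.$$
This is (12). ∎
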